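\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnum}{Theorem}
\newtheorem*{unnumcor}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A Two-Sided Construction of Finite Topologies of Prescribed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragnarsson and Tenner proved that for each $k \ge 2$ there is a topology with exactly $k$ open sets on at most $(4/3)\lfloor \log_2 k \rfloor + 2$ points. We give a simpler proof of this theorem. It builds a poset with $k$ antichains one octal digit at a time, attaching the digits $1,\ldots,6$ at the top of the poset and the digit $7$ at the bottom. A separate short argument shows that $\log_2 k + O((\log k)^{2/3})$ points suffice.
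\end{abstract}

\maketitle

\section{Introduction}

A topology on $n$ points has between $2$ and $2^n$ open sets, but not every size in this range occurs. Sharp \cite{sharp} and Stephen \cite{stephen} showed that none lies strictly between $3 \cdot 2^{n-2}$ and $2^n$. Stanley \cite{stanley} determined the topologies with at least $7 \cdot 2^{n-4}$ open sets, and Ern\'e and Stege \cite{ernestege} carried out extensive enumerations for small $n$. The following two sequences, in the notation of \cite{RT}, measure how far one can go before meeting a gap.

\begin{defn}
For $k \ge 2$, write $m(k)$ for the least number of points in a topological space with exactly $k$ open sets. For $n \ge 1$, write $f(n)$ for the least integer $k \ge 2$ that is not the number of open sets of any topology on $n$ points.
\end{defn}

Vollert obtained an exponential lower bound for $f(n)$, of order $2^{n/2}$, by reading the binary expansion of $k$ one bit at a time (see the account in \cite{RT}). Ragnarsson and Tenner \cite{RT} improved on this as follows.

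\begin{unnum}
For all $k \ge 2$,
\begin{equation*}
m(k) \le (4/3) \lfloor \log_2 k \rfloor + 2.
\end{equation*}
\end{unnum}

\begin{unnumcor}
For all $n \ge 1$, we have $f(n) > 2^{3(n-2)/4}$.
\end{unnumcor}

Their proof, the only one we know of, builds a poset with $k$ antichains. To read three bits, it adds three isolated points and one maximal element. That element changes the top of the poset, which must still be fit to receive the next three bits. They arrange this by tracking three possible shapes for the top and checking twelve transitions by diagram. A second lemma, with its own invariant, handles blocks of two bits.

We keep their plan of spending four elements on three bits, and their way of counting antichains. The new idea is to use both ends of the poset. The digits $1,\ldots,6$ need only small pieces at the top, and attaching any of these digits creates fresh pieces of the same kind. The digit $7$ is attached at the bottom, using one fixed piece that is never disturbed. Thus one invariant replaces the three shapes, there is no table of transitions, and short blocks need no lemma of their own. The induction starts from the bit-by-bit construction or from one of three explicit posets.

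Ragnarsson and Tenner also asked whether their bound can be improved, and left open whether $2^{3n/4}$ is the true growth rate of $f(n)$. We show that in fact $f(n) = 2^{n - O(n^{2/3})}$. Related inverse problems have been studied for independent sets of graphs \cite{CHP, KN} and for solutions of Boolean formulas \cite{CGM}; we use no results from those papers.

The paper is organized as follows. Section~\ref{sec:machinery} sets up the operations on posets that we need. Section~\ref{sec:bounds} proves the theorem and corollary above. Section~\ref{sec:better} gives the asymptotic improvement, and Section~\ref{sec:comparison} applies it to compare $m(k)$ with the lengths of addition chains.

\section{Machinery}\label{sec:machinery}

Everything in this section is standard; compare \cite[Section 2]{RT}. All posets are finite, and subsets carry the induced order.

\begin{defn}
A subset of a poset $P$ is a \emph{down-set} if it is closed under passing to smaller elements, and an \emph{up-set} if it is closed under passing to larger ones. An \emph{antichain} is a possibly empty set of pairwise incomparable elements. The number of antichains of $P$ is denoted by $j(P)$.
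\end{defn}

The down-sets of $P$ form a topology on $P$, and taking maximal elements is a bijection from down-sets to antichains. Hence $m(k) \le |P|$ whenever $j(P) = k \ge 2$. Moreover, replacing a point of a space by several indistinguishable copies does not change the number of open sets. Hence $k$ is the size of a topology on $n$ points if and only if $m(k) \le n$.

Write $P + Q$ for the disjoint union of two posets. Choosing an antichain in each part gives $j(P+Q) = j(P)j(Q)$, and the up-sets and down-sets of $P$ remain such in $P+Q$. In particular, adding an isolated point doubles $j$. The next two operations provide addition.

\begin{defn}
For an up-set $U$ of $P$, let $P^U$ be $P$ together with a new maximal element lying above exactly the elements of $P \setminus U$. For a down-set $D$ of $P$, let $P_D$ be $P$ together with a new minimal element lying below exactly the elements of $P \setminus D$.
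\end{defn}

These are posets because $P \setminus U$ is a down-set and $P \setminus D$ is an up-set. Taking $U$ or $D$ empty adjoins a greatest or a least element.

\begin{lem}\label{lem:add}
Let $U$ be an up-set and $D$ a down-set of $P$.
\begin{itemize}
\item[(a)] $j(P^U) = j(P) + j(U)$. In $P^U$, the set $U$ is still an up-set, and every down-set of $P$ is still a down-set.
\item[(b)] $j(P_D) = j(P) + j(D)$. In $P_D$, the set $D$ is still a down-set, and every up-set of $P$ is still an up-set.
\end{itemize}
\end{lem}

\begin{proof}
The antichains of $P^U$ containing the new element $y$ are the sets $A \cup \{y\}$ with $A$ an antichain of $U$, which gives the formula. The other claims in (a) hold because $y$ is above no element of $U$ and below no element of $P$. Part (b) is the dual statement.
\end{proof}

\begin{example}
Let $\Lambda_a$ be an antichain of $a$ elements with a greatest element adjoined. Then $j(\Lambda_a) = 2^a + 1$. In particular, $j(\Lambda_1) = 3$ and $j(\Lambda_2) = 5$.
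\end{example}

\section{Exponential bounds}\label{sec:bounds}

The construction maintains the following property.

\begin{defn}
A poset is \emph{two-sided} if it has an up-set with $3$ antichains, an up-set with $5$ antichains, and a down-set with $7$ antichains. These three sets may overlap.
\end{defn}

The first lemma appends a block of up to three bits to the binary expansion of $j(P)$.

\begin{lem}\label{lem:step}
Let $P$ be two-sided, let $t \in \{1,2,3\}$, and let $0 \le r < 2^t$. Then there is a poset $P'$ with $j(P') = 2^t j(P) + r$ and $|P'| \le |P| + t + 1$, which is two-sided if $t = 3$.
\end{lem}

\begin{proof}
Add isolated points $x_1, \ldots, x_t$ to $P$. The resulting poset $Q$ is two-sided, and $j(Q) = 2^t j(P)$. If $r = 0$, take $P' = Q$.

If $r = 7$, take $P' = Q_D$, where $D$ is a down-set with $7$ antichains. By Lemma~\ref{lem:add}(b), $P'$ has the required number of antichains and is two-sided.

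Suppose that $1 \le r \le 6$. The poset $P$ has up-sets with $1$, $2$, $3$, and $5$ antichains, the first two being the empty set and a single maximal element. Including $x_1$ doubles these numbers, so $Q$ has an up-set $U \subseteq P \cup \{x_1\}$ with $j(U) = r$. Take $P' = Q^U$, with new element $y$. By Lemma~\ref{lem:add}(a), $P'$ has the required number of antichains and keeps the down-set with $7$ antichains. If $t = 3$, then $\{y, x_2\} \cong \Lambda_1$ and $\{y, x_2, x_3\} \cong \Lambda_2$ are up-sets of $P'$, so $P'$ is two-sided.
\end{proof}

It remains to start the process. We use the bit-by-bit construction of Vollert and of \cite{RT}, except that some of the new elements go at the bottom.

\begin{lem}\label{lem:binary}
Suppose that $q \ge 1$ has $b$ bits, of which $s$ are $\mathsf{1}$s. Then there is a poset $B_q$ with $q$ antichains and $b+s-2$ elements, which is two-sided if $s = 4$.
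\end{lem}

\begin{proof}
Let the empty poset account for the leading $\mathsf{1}$, and read the other bits from left to right. At each bit add an isolated point. If the bit is $\mathsf{1}$, also adjoin a least element, except at the fourth $\mathsf{1}$ of $q$, where we adjoin a greatest element $y$ instead. A bit $\epsilon$ changes $j$ to $2j + \epsilon$, so we end with $q$ antichains, having used $(b-1) + (s-1)$ elements.

Let $s = 4$. Call the points added at the second and third $\mathsf{1}$s $x$ and $x'$, and the least elements adjoined at those bits $z$ and $z'$. Then $\{x, z, x', z'\}$ is a down-set of $B_q$. It consists of the chain $z < x$, the point $x'$, and the least element $z'$, so it has $3 \cdot 2 + 1 = 7$ antichains. Also, $y$ is the only element above $x$ or $x'$, so $\{y,x\} \cong \Lambda_1$ and $\{y,x,x'\} \cong \Lambda_2$ are up-sets.
\end{proof}

A \emph{prefix} of $k$ is an integer whose binary expansion is an initial segment of that of $k$.

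\begin{lem}\label{lem:start}
Suppose that the binary expansion of $k$ has at least five $\mathsf{1}$s. Then $k$ has a prefix $q$, say with $b$ bits, for which there is a two-sided poset with $q$ antichains and at most $4b/3$ elements.
\end{lem}

\begin{proof}
Consider the prefix $q$ formed by all the bits before the fifth $\mathsf{1}$. If it has $b \ge 6$ bits, then $B_q$ is two-sided and has $b + 2 \le 4b/3$ elements.

Otherwise at most one $\mathsf{0}$ precedes the fifth $\mathsf{1}$, so $k$ begins with $\mathsf{111}$, $\mathsf{1011}$, or $\mathsf{110111}$. For these prefixes we use the following posets.
\begin{equation*}
\begin{array}{r|l|c|c}
q & \text{poset} & b & \text{elements}\\
\hline
\rule{0mm}{4mm} 7 & S_7\colon\ v_1 < v_2 < v_3 > v_4 & 3 & 4\\
11 & S_{11}\colon\ v_1 < v_2 < v_3 > v_4 < v_5 & 4 & 5\\
55 & S_{11} + \Lambda_2 & 6 & 8
\end{array}
\end{equation*}
Here $j(S_7) = 3 \cdot 2 + 1$. Since $S_{11} = (S_7)^U$ for the chain $U = \{v_1,v_2,v_3\}$, we get $j(S_{11}) = 7 + 4$ and $j(S_{11} + \Lambda_2) = 11 \cdot 5$. In each poset, $S_7$ is a down-set with $7$ antichains and $\{v_2,v_3\}$ is an up-set with $3$. An up-set with $5$ antichains is $\{v_2,v_3,v_4\}$ in the first poset and $\{v_3,v_4,v_5\}$ in the other two.
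\end{proof}

\begin{thm}\label{thm:main}
For all $k \ge 2$,
\begin{equation*}
m(k) \le (4/3) \lfloor \log_2 k \rfloor + 2.
\end{equation*}
\end{thm}

\begin{proof}
Put $\ell = \lfloor \log_2 k \rfloor$, so that $k$ has $\ell + 1$ bits. If at most four of them are $\mathsf{1}$s, then $|B_k| \le \ell + \min\{\ell, 3\} \le (4/3)\ell + 2$.

Otherwise, start from the prefix and poset of Lemma~\ref{lem:start}. Cut the remaining $u = \ell + 1 - b$ bits into blocks of three, the last possibly shorter, and append the blocks in turn by Lemma~\ref{lem:step}. The result has $k$ antichains, and its number of elements is at most
\begin{equation*}
\frac{4b}{3} + u + \left\lceil \frac{u}{3} \right\rceil \le \frac{4(b+u) + 2}{3} = \frac{4\ell}{3} + 2. \qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:main}
For all $n \ge 1$, we have $f(n) > 2^{3(n-2)/4}$.
\end{cor}

\begin{proof}
If $2 \le k \le 2^{3(n-2)/4}$, then Theorem~\ref{thm:main} gives $m(k) \le n$.
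\end{proof}

\begin{example}
The expansion of $379$ is cut as $\mathsf{1011} \mid \mathsf{110} \mid \mathsf{11}$. The construction passes through posets with $11$, $94$, and $379$ antichains, on $5$, $9$, and $12$ elements. This is optimal, since the computations of Ern\'e and Stege give $f(11) = 379$ (see \cite{RT}).
\end{example}

\section{Better efficiency}\label{sec:better}

This section is not needed for Theorem~\ref{thm:main}. To append $t$ bits at once, it is enough to have up-sets whose numbers of antichains cover the odd residues modulo $2^t$; these numbers may be much larger than $2^t$. Fix $t \ge 2$ and put
\begin{equation*}
G = \Lambda_2 + \Lambda_3 + \cdots + \Lambda_t.
\end{equation*}
The next lemma is a variant of the familiar fact that factors $1 + 2^a$ can be used to correct the bits of an odd number one at a time.

\begin{lem}\label{lem:residues}
For every odd $k$, the poset $G$ has an up-set $U \cong \Lambda_{c_2} + \cdots + \Lambda_{c_t}$, with each $c_a \in \{a-1, a\}$, such that $j(U) \equiv k \pmod{2^t}$.
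\end{lem}

\begin{proof}
Each of the $2^{t-1}$ choices of $(c_2, \ldots, c_t)$ gives an up-set, obtained by deleting at most one minimal element from each summand of $G$. Its number of antichains is the odd number $\prod_a (2^{c_a} + 1)$. It suffices to show that these products are distinct modulo $2^t$.

Take two choices, and let $a$ be the first index at which they differ. The earlier factors agree and are odd. Modulo $2^a$, the later factors are all $1$, while the factors at index $a$ are $1$ and $2^{a-1} + 1$. So the products differ modulo $2^a$, and hence modulo $2^t$.
\end{proof}

\begin{thm}\label{thm:asymptotic}
For all integers $k \ge 2$ and $t \ge 2$,
\begin{equation*}
m(k) \le (1 + 1/t) \log_2 k + t^2 + 4t.
\end{equation*}
\end{thm}

\begin{proof}
Put $g = j(G)$ and $h = |G| = (t^2 + 3t - 4)/2$, so that $g \le 2^h$. Lemma~\ref{lem:binary} gives $|B_q| \le 2\log_2 q$ for all $q \ge 1$. Thus if $k < g$, then $m(k) \le \log_2 k + h$, which is enough. For $k \ge g$, we show by induction that the bound is met by a poset with $k$ antichains that has a copy of $G$ as an up-set.

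If $g \le k < 2^{t+1} g$, place every element of $G$ above every element of $B_{k-g+1}$. An antichain lies within one of the two parts, and only the empty one lies in both, so there are $k$ antichains. The number of elements is at most
\begin{equation*}
2 \log_2 k + h \le \log_2 k + t + 1 + 2h < \log_2 k + t^2 + 4t.
\end{equation*}

Now let $k \ge 2^{t+1} g$. If $k$ is even, add an isolated point to the poset for $k/2$. If $k$ is odd, take $U$ from Lemma~\ref{lem:residues} and put $q = (k - j(U))/2^t$. Since $j(U) \le g$, we have $g \le q < k$. Let $P$ be the poset for $q$, and regard $U$ as an up-set of $P$. Add isolated points $x_1, \ldots, x_t$ to obtain $Q$, and form $Q^U$, with new element $y$. This poset has $2^t q + j(U) = k$ antichains, and its size is at most
\begin{equation*}
(1 + 1/t)(\log_2 k - t) + t^2 + 4t + (t+1) = (1 + 1/t) \log_2 k + t^2 + 4t.
\end{equation*}
Finally, $U \cup \{x_1, \ldots, x_t, y\}$ is an up-set of $Q^U$ isomorphic to $U + \Lambda_t$. Since $c_a \ge a - 1$, the summands of $U$ with indices $3, \ldots, t$ contain up-sets $\Lambda_2, \ldots, \Lambda_{t-1}$. Together with the new $\Lambda_t$, these form the required copy of $G$.
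\end{proof}

\begin{cor}\label{cor:asymptotic}
We have
\begin{equation*}
m(k) = \log_2 k + O\big((\log k)^{2/3}\big) \qquad \text{and} \qquad f(n) = 2^{n - O(n^{2/3})}.
\end{equation*}
\end{cor}

\begin{proof}
A set of $n$ points has $2^n$ subsets, so $m(k) \ge \log_2 k$ and $f(n) \le 2^n + 1$. For the upper bound on $m(k)$, with $k \ge 3$, take $t = \lceil (\log_2 k)^{1/3} \rceil$ in Theorem~\ref{thm:asymptotic}. For the lower bound on $f(n)$, with $n \ge 2$, take $t = \lceil n^{1/3} \rceil$. Then $m(k) \le n$ whenever $\log_2 k \le n - n/t - t^2 - 4t$.
\end{proof}

\section{Comparison to other sequences}\label{sec:comparison}

An \emph{addition chain} of length $n$ for $k$ is a sequence $1 = a_0, a_1, \ldots, a_n = k$ in which each term after the first is a sum of two earlier terms, possibly equal. Let $a(k)$ be the least length of such a chain. Reading bits in blocks, as in \cite{RT} and in this paper, is the analogue of Brauer's method \cite{brauer} for finding short addition chains.

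Ragnarsson and Tenner observed that $m(k)$ and $a(k)$ nearly always agree for small $k$, and raised the question of whether $m(k) \le a(k)$ in general. Erd\H{o}s \cite{erdos} proved that
\begin{equation*}
a(k) = \log_2 k + (1 + o(1)) \frac{\log k}{\log \log k}
\end{equation*}
as $k$ tends to infinity through a set of density one. By Corollary~\ref{cor:asymptotic}, therefore, $m(k) < a(k)$ on a set of density one. We do not know whether $m(k) \le a(k)$ holds for every $k$.

\end{document}
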